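\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The number of $k$-transversals to line segments in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $k$-dimensional flats meeting $n$ arbitrary line segments in $\R^d$ form at most
$\sum_{i=0}^k\binom{n-1}{i}$ connected components, once $n$ exceeds a threshold that depends only
on $k$. This number is attained for all $d>k$ and $n\geq k+2$. The threshold cannot be removed: it
grows at least as fast as $k^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Given a family of convex sets in $\R^d$, a flat of dimension $k$ that meets all of them is called a
$k$-transversal; see~\cite{GPW} for a survey. This paper concerns the following question. Into how
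many connected components can the $k$-transversals to $n$ line segments fall? No general position
is assumed. The segments may cross, overlap or reduce to points, and need not contain their
endpoints.

Lines meeting segments in the plane were studied by Edelsbrunner et al.~\cite{EMPRWW}. Our starting
point is the theorem of Br\"onnimann, Everett, Lazard, Sottile and Whitesides~\cite{BELSW}: the line
transversals to $n\geq3$ segments in $\R^3$ form at most $n$ components, and this is sharp. We
extend it to flats of every dimension in spaces of every dimension.

Hyperplanes meeting segments in $\R^d$ were considered by Avis and Doskas~\cite{AD}. They split into
convex families according to the direction in which each segment is crossed, and our upper bound for
$d=k+1$ is only this standard observation. Flats of higher codimension have no sides, and the
conditions on them are nonlinear. The general bound for sign conditions on a
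variety~\cite{BPR,BB}, applied to the Grassmannian, gives $O(n^{(k+1)(d-k)})$ components. We know of
no sharper bound in the literature for $2\leq k\leq d-2$. The true maximum turns out to be
asymptotic to $n^k/k!$, whatever $d$ is.

Other related work deals mostly with lines. Kaplan, Rubin and Sharir~\cite{KRS} bound the complexity
of the set of line transversals to convex polyhedra in $\R^3$. Cheong, Goaoc and Holmsen~\cite{CGH}
prove that the components of line transversals to two or more disjoint open convex sets in $\R^3$
are acyclic, and Jiang and Tancer~\cite{JT} show that this fails in higher dimensions.

\section{Our results}

Components are taken in the Grassmannian of $k$-flats. Put
\[
  \Phi_k(n)=\binom n0+\binom n1+\dots+\binom nk .
\]

\begin{thm}\label{T:main}
For each $k\geq1$ there is an integer $n_0(k)$ such that, for all $d>k$ and $n\geq n_0(k)$, the
$k$-transversals to $n$ arbitrary segments in $\R^d$ form at most $\Phi_k(n-1)$ connected components.
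For all $d>k$ and $n\geq k+2$, there are $n$ segments for which they form exactly $\Phi_k(n-1)$
components.
\end{thm}

One may take $n_0(1)=3$, and $\Phi_1(n-1)=n$ is the bound of~\cite{BELSW}. For planes the maximum is
$\binom n2+1$. The upper bound needs no threshold when $d=k+1$, and it also holds when $n=k+2$. It is
therefore natural to expect it for all $n$. This is false.

\begin{thm}\label{T:small}
There are $20$ segments in $\R^{18}$ with exactly $1\,662\,804$ transversals of dimension $14$, which
is more than $2^{19}>\Phi_{14}(19)$. Moreover, any threshold in Theorem~\ref{T:main} satisfies
$n_0(k)=\Omega(k^{3/2})$.
\end{thm}

The proof of Theorem~\ref{T:main} first gives the bound $\binom nk+O(n^{k-1})$. It then shows that
only four kinds of configurations of supporting lines come close to it. The lines may all lie in a
$(k+1)$-flat. They may be rulings of a rational normal scroll of degree $k+1$, which for $k=1$ is a
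quadric. They may lie in a $(k+1)$-flat except for some that pass through one point of that flat.
Finally, they may lie in a $k$-flat except for some that belong, together with a line of that flat,
to one ruling of a quadric. The first three kinds generalize the degenerate configurations found
in~\cite{BELSW}. Each kind is then counted separately.

\section{Proof of Theorem~\ref{T:main}}

All implied constants depend only on $k$. For the upper bound we may assume that the segments are
compact, since we can shrink them while keeping one transversal from each component. Let $Z$ be the
set of $k$-transversals to $s_1,\dots,s_n$, and let $X$ be the set of tuples $p\in\prod s_i$ that lie
on a $k$-flat. We often use the fact that a proper surjection with connected fibres induces a
bijection of components. Applied to the set of pairs $(p,F)$ with all $p_i\in F$, it identifies the
components of $X$ with those of $Z$.

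By compactness, a sufficiently small enlargement of the segments does not merge components of $X$.
So we may assume that each $s_i$ has positive length, with supporting line $\ell_i$. We may also
assume $d\leq 2k+3$. Indeed, the vectors parallel to flats spanned by at most $k+2$ points of the
lines form a set of dimension at most $2k+3$, and projecting along any other vector preserves $X$.

We now view $\R^d$ as an affine chart of the projective space of a vector space $V$. \emph{From here
on, subspaces and their dimensions are linear.} Points, lines and planes have dimensions $1$, $2$ and
$3$, and we use the same letter for a point and a vector spanning it. Put $r=k+1$. A \emph{flat} is a
subspace of dimension $r$. If the lines span at most $r$ dimensions then $X=\prod s_i$ is connected.
Otherwise we replace $V$ by their span, which does not change $X$.

An \emph{arc} with endpoints $a,b$ is the set of points $\alpha a+\beta b$ with $\alpha,\beta\geq0$,
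where $a,b$ are independent vectors. Segments are arcs. All the lemmas below, except
Lemma~\ref{L:light}, hold for every $k\geq 1$ and for arbitrary arcs on lines that need not be
distinct.

\subsection{All the segments lie in a $(k+1)$-flat}\label{S:hyper}

We count the chambers of a central hyperplane arrangement up to sign. By Schl\"afli's classical
bound, $N$ hyperplanes whose equations span at most $j+1$ dimensions have at most $\Phi_j(N-1)$
chambers.

A \emph{linear system} is a vector space $\Lambda$ with a nonzero linear map
$u\mapsto u_i\in\ell_i^*$ for each $i$. A nonzero $u$ \emph{cuts} the tuple $p$ if $u_i(p_i)=0$ for
all $i$. Choose points $q_i\in\ell_i\setminus s_i$ such that each equation $u_i(q_i)=0$ defines a
hyperplane of $\Lambda$, and scale the endpoints of $s_i$ so that $q_i=a_i-b_i$. For a chamber of
these hyperplanes, with sign vector $\sigma$, let
\[
  K_\sigma=\{u:\ \sigma_iu_i(a_i)\geq0\geq\sigma_iu_i(b_i)\text{ for all }i\},
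\]
and let $X_\sigma$ be the set of $p\in\prod s_i$ cut by some element of $K_\sigma$.

\begin{lem}\label{L:cones}
Each $X_\sigma$ is connected or empty. If $u$ cuts some $p\in\prod s_i$, then $u\in K_\sigma$ for
every chamber $\sigma$ whose closure contains $u$.
\end{lem}

\begin{proof}
The cone $K_\sigma$ is convex, and each of its nonzero elements cuts a nonempty product of points and
arcs. This gives the first claim. If $u$ cuts $p$ then $u_i(a_i)u_i(b_i)\leq0$. So either $u_i=0$, or
$u_i(q_i)$ is nonzero and has sign $\sigma_i$. Both cases give the required inequalities.
\end{proof}

Suppose that $\dim V=r+1$, and take $\Lambda=V^*$ with $q_i$ the point at infinity of $\ell_i$. The
$q_i$ span at most $k+1$ dimensions, so there are at most $\Phi_k(n-1)$ components.

To see that this is sharp for $n\geq k+2$, take $g_1,\dots,g_{n-1}\in\R^{k+1}$, any $k+1$ of them
independent. For small $\varepsilon>0$ put $P_i=\varepsilon^{i-n}g_i$ and $P_0=P_n=0$. For
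$0\leq i<n$ consider the open ray that starts at $P_i$ and passes through $P_{i+1}$. Let
$h(x)=\langle u,x\rangle+w$ and $h_i=h(P_i)$. The hyperplane $h=0$ meets the $i$th ray if and only if
$h_{i+1}/h_i<1$ or $h_i=h_{i+1}=0$. If one $h_i$ vanished for a transversal, then all would, which is
impossible. Hence the sign vector of $(h_0,\dots,h_{n-1})$, up to sign, is constant on each
component.

Fix $0\leq j\leq k$ and take $u$ orthogonal to $g_1,\dots,g_j$ but to no other $g_i$. Such $u$ fill
$\Phi_{k-j}(n-2-j)$ chambers; pick one $u$ in each. Let
$w=-\operatorname{sign}\langle u,g_{j+1}\rangle$. For small $\varepsilon$ we have $h_0=\dots=h_j$ and
$h_{j+1}/h_j<0$, while $h_{i+1}/h_i$ is close to $0$ for $i>j$. A slight change of $u$ makes
$|h_0|>\dots>|h_j|$ and yields a transversal. Its sign vector determines $j$ and the chamber. So there
are at least
\[
  \sum_{j=0}^k\Phi_{k-j}(n-2-j)=\Phi_k(n-1)
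\]
components. Now shrink the rays to compact segments that still meet the chosen transversals.
Embedding $\R^{k+1}$ in $\R^d$ does not change $X$, so the second assertion of Theorem~\ref{T:main}
follows.

We also settle the two small cases. If $n=k+2$, then $p\in X$ exactly when there are vectors
$w_i\in p_i$, not all zero, with $\sum w_i=0$. Prescribing the weak signs of their homogenizing
coordinates gives a convex cone, and hence a connected subset of $X$. The signs cannot all agree, so
$2^{n-1}-1=\Phi_k(n-1)$ such sets cover $X$.

Now let $k=1$ and $n\geq3$. If two supporting lines are skew, we intersect the segments with their
span and apply~\cite{BELSW}. Otherwise the lines are coplanar, a case treated above, or they and all
transversals pass through one point. Then $Z$ is connected if all segments contain that point, and has
at most one element if not.

\subsection{Transversals through endpoints}

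The objects that we construct from the lines alone are defined over a countable subfield of $\R$. A
tuple of points on the lines is \emph{generic} if its parameters are algebraically independent over
that field. After a further small enlargement, \emph{the $2n$ endpoints form a generic tuple.}

Let $T\supset Z$ be the set of flats meeting all the lines, and let $T_P$ consist of those that
contain a given subspace $P$. Meeting a line is a linear condition on Pl\"ucker coordinates, so $T$ is
defined by $O(1)$ of these conditions. A semialgebraic family has finitely many topological
types~\cite[\S9.3]{BCR}. Hence $T$, $T_P$, and the subsets of $T$ defined by meeting at most $k$ arcs
all have Betti numbers $O(1)$.

A set $S$ of indices is \emph{free} if generic points $p_j\in\ell_j$, $j\in S$, are independent and
their span $G(p)$ contains no $\ell_j$ with $j\in S$. Subsets of free sets are free, and the lines of
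a nonempty free set $S$ span at least $|S|+1$ dimensions. The \emph{weight} of a family of lines is
the minimum of $\sum_b(\dim E_b-1)$ over all families of subspaces $E_b$ that cover it, in the sense
that each line lies in some $E_b$ and each $E_b$ contains one of the lines.

\begin{lem}\label{L:free}
Let $S$ be free.
\begin{enumerate}
\item[(a)] No fixed point lies in $G(p)$ for all generic $p$.
\item[(b)] The lines $\ell_i$ that meet the generic $G(p)$ have weight at most $|S|$.
\item[(c)] The dependent tuples $(p_j)_{j\in S}$ form a set of codimension at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $p_j=p_j^0+t_jv_j$, so that $v_j\notin G(p)$. If $\sum c_j(t)p_j$ is constant, differentiating
in $t_j$ gives $c_jv_j\in G(p)$, so $c_j=0$. This proves (a).

Call a nonempty $S'\subset S$ tight if its lines span exactly $|S'|+1$ dimensions. Suppose that
$\ell_i$ meets $G(p)$ at $\sum_{j\in S'}c_j(t)p_j$, with all $c_j\neq0$. Differentiating shows that
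each $v_j$, $j\in S'$, lies in the span of $\ell_i$ and the points indexed by $S'$. This span has
dimension at most $|S'|+1$. So $S'$ is tight and the span of its lines contains $\ell_i$. By
submodularity of dimension, the union of two intersecting tight sets is tight. The maximal tight sets
therefore partition $S$, and their spans give (b).

If (c) fails, take a minimal $S'\subset S$ for which it fails. Along a piece of a smooth hypersurface,
the points indexed by $S'$ span $|S'|-1$ dimensions and satisfy $\sum c_jp_j=0$ with all $c_j\neq0$.
Differentiating, we find that $\sum c_j\tau_jv_j$ lies in their span for all $\tau$ in a hyperplane.
So the lines of $S'$ span at most $|S'|$ dimensions, a contradiction.
\end{proof}

A \emph{corner} consists of a flat $F\in Z$, a free set $S$ of size $k$, and an endpoint $e_j\in F$ of
$s_j$ for each $j\in S$. It is a \emph{vertex} if $F$ contains no $\ell_j$ with $j\in S$. In that case
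we call $S$ \emph{active}.

\begin{lem}\label{L:endpoints}
Let $F_0$ lie in a component $C$ of $Z$. There is a subspace $P$, spanned by endpoints and containing
all endpoints in $F_0$, such that $C$ contains a component of $T_P$. Either $P$ is spanned by endpoints
of at most $k-1$ arcs, or $C$ has a corner. In particular, only $O(n^{k-1})$ components have no corner.
\end{lem}

\begin{proof}
Choose $F\in C$ so that the span $P$ of the endpoints in $F$ contains those in $F_0$ and is maximal.
Suppose that a path in $T_P$ starting at $F$ leaves $Z$. The flat at which it first does so lies in
$C$ and is a limit of flats of $T_P$ that miss some $s_i$. So it contains an endpoint of $s_i$, which
is not in $P$. This contradicts maximality.

Take a smallest set $S$ of indices whose endpoints in $P$ span $P$. Each $j\in S$ has an endpoint
$e_j\in P$ outside the span of the endpoints in $P$ of the other arcs of $S$. The $e_j$ are
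independent. If their span contained $\ell_i$ with $i\in S$, then expanding the second endpoint of
$s_i$ in the $e_j$ would contradict the choice of some $e_j$, $j\neq i$. So $S$ is free, and
$|S|\geq k$ gives a corner.
\end{proof}

\begin{lem}\label{L:corner}
In each component with a corner but no vertex, one can choose a corner and an index $i\in S$ with
$\ell_i\subset F$ so that the tuple $(e_j)_{j\in S\setminus\{i\}}$ determines the component. In
particular there are $O(n^{k-1})$ such components.
\end{lem}

\begin{proof}
Choose a corner for which $F$ contains as few lines of $S$ as possible, and any $i\in S$ with
$\ell_i\subset F$. Then $F=G'\oplus\ell_i$, where $G'$ is spanned by the $e_j$ with
$j\in S'=S\setminus\{i\}$. Suppose that $F_1=G'\oplus\ell_{i_1}$ and $F_2=G'\oplus\ell_{i_2}$ come
from the same tuple and lie in different components. As $F_2$ meets $\ell_{i_1}$, the subspace
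$D=F_1\cap F_2$ has dimension $k$.

If $\ell_j$ meets $D$ then so does $s_j$, since otherwise both flats, and hence $D$, would contain
$\ell_j$. If $\ell_j$ misses $D$ then $F_1+F_2=D\oplus\ell_j$. Move from $F_1$ towards $F_2$ in the
pencil of flats between $D$ and $F_1+F_2$. We first leave $Z$ at a flat $D+e_j$, where $e_j$ is an
endpoint on a line $\ell_j$ missing $D$. Now $D$ depends only on the lines and on endpoints indexed by
$S'$, and $j\notin S'$. By genericity, $D+e_j$ contains only those supporting lines that lie in $D$.
Also $(G'+e_j)\cap D=G'$, so $S'\cup\{j\}$ is free. We obtain a corner in the component of $F_1$ whose
flat contains fewer of its lines, a contradiction.
\end{proof}

\subsection{The supporting lines have small weight}

\begin{lem}\label{L:light}
If the supporting lines of $n$ segments have weight at most $r$ and span more than $r+1$ dimensions,
then $Z$ has $O(n^{k-1})$ components.
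\end{lem}

\begin{proof}
Take an optimal cover $E_1,\dots,E_h$, with $\dim E_b=r_b+1$, and assign each line to one $E_b$
containing it. We have $h\geq2$. By Lemma~\ref{L:endpoints}, only $O(n^{k-1})$ components have a flat
containing a given supporting line, because $P$ is then spanned by that line and at most $k-1$
endpoints. So it suffices to count the components that have a corner $(F,S,e)$ and in which no flat
contains any $E_b$. At most $r_b$ lines of $S$ are assigned to $E_b$, so $\sum r_b$ is $k$ or $r$.

If $\sum r_b=k$, then $F\cap E_b\subset G(e)$ for all $b$, so $G(e)$ meets all the segments. Then $F$
is connected in $Z$ to the flat $G(e)+E_1$, which we excluded.

If $\sum r_b=r$, then $S$ has $r_b$ lines assigned to each $E_b$, except for one $b$ with $r_b-1$. For
that $b$ we also have $\dim(F\cap E_b)=r_b$. Otherwise the span of those $r_b-1$ endpoints would meet
all lines assigned to $E_b$, and Lemma~\ref{L:free}(b) would improve the cover. So $F$ meets each $E_b$
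in a hyperplane transversal to the segments assigned to $E_b$. Conversely, any choice of such
hyperplanes lies in a nonempty connected set of transversals. By Section~\ref{S:hyper}, these choices
form $\prod_bO(n^{r_b-1})=O(n^{r-h})=O(n^{k-1})$ components.
\end{proof}

\subsection{The supporting lines have large weight}

\emph{From now on the lines have weight greater than $r$.} A free set $S$ of size $k$ is \emph{good}
if the generic $G(p)$ lies in a flat of $T$ that contains no line of $S$. Active sets are good.

\begin{lem}\label{L:unique}
If $S$ is free of size $k$, the generic $G(p)$ lies in at most one flat of $T$. If $S$ is good, this
flat $F(p)$ is a rational function of $p$, and no fixed line lies in $F(p)$ for all generic $p$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:free}(b), some line $\ell_i$ misses $G=G(p)$. The flats of $T_G$ are those between $G$
and the intersection of the subspaces $G+\ell_i$ over all such lines. If there are two such flats, then
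$G+p_i\in T$ for all $p_i\in\ell_i$. As $S\cup\{i\}$ is free, Lemma~\ref{L:free}(b) then bounds the
weight by $r$. This proves uniqueness and rationality.

A fixed line $L\subset F(p)$ does not lie in $G$, by Lemma~\ref{L:free}(a). So $F(p)$ is spanned by $L$
and $k-1$ of the points. It is then independent of the remaining point $p_j$ and contains $\ell_j$, a
contradiction.
\end{proof}

Let $A_i$ be the set of flats of $T$ that meet the closure of $\ell_i\setminus s_i$, and let
$A_S=\bigcap_{i\in S}A_i$. The next proof is a Mayer--Vietoris argument of the kind used by
Basu~\cite{Basu}. We carry it out on chains in order to control the leading term.

\begin{lem}\label{L:chain}
Let $\cC$ be a set of components of $Z$, each having a vertex.
\begin{enumerate}
\item[(a)] $|\cC|$ is at most the number of active sets plus $O(n^{k-1})$.
\item[(b)] Let $k\geq2$ and let $I$ be a set of indices. Suppose that every flat lying in a member of
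$\cC$ and in no $A_i$ can be moved by an isotopy of $T$, avoiding $A_i$ for all $i\notin I$, to a flat
lying in no member of $\cC$ and in no $A_i$. Then $|\cC|$ is at most the number of $k$-sets meeting $I$
plus $O(|I|n^{k-2})$.
\end{enumerate}
\end{lem}

\begin{proof}
For each good set, the Zariski closure of the flats $F(p)$ is an irreducible variety of dimension $k$,
on which each $F\mapsto F\cap\ell_i$ is a rational map. For each distinct such variety take a smooth
projective real model on which these maps, and the map to the Grassmannian, are
regular~\cite{Hironaka}. The real points of these models form a closed $k$-manifold $M$, with smooth
maps $f$ to $T$ and $t_i$ to the projective line $\ell_i$, such that $t_i(\mu)\subset f(\mu)$.

All this depends only on the lines. By Sard's theorem and genericity, every tuple of endpoints is a
regular value of the corresponding map $(t_i)_{i\in S}$. So $\{\mu: t_i(\mu)\in s_i\text{ for all }i\}$
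is a compact manifold with corners, which $f$ maps into $Z$. Triangulate it compatibly with its faces.

We use singular chains modulo $2$. View $\xi\in\mathbb F_2^{\cC}$ as a set of components. In the part
of the manifold with corners that maps to these components, take the face where $t_i$ is an endpoint
for all $i\in S$. Its image under $f$ is a $(k-|S|)$-chain $c_S$ in $A_S$. It depends linearly on
$\xi$, and $\partial c_S=\sum_{i\notin S}c_{S\cup\{i\}}$.

Let $|S|=k$. Near a point of the corresponding face, $(t_i)_{i\in S}$ is a local diffeomorphism and
the generic $f(\mu)$ contains no supporting line. The generic points $p_i$, $i\in S$, are independent,
since if one lay in the span of the others, so would its line. Thus $S$ is good, and $c_S$ is a sum of
vertices. In particular $c_S=0$ unless $S$ is active.

These vertices all lie in one component of $A_S$. Indeed, by Lemma~\ref{L:free}(c), the independent
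tuples $p$ in the product of the closed complementary arcs form a connected set. Over each of them,
$T_{G(p)}$ is a projective space, which is nonempty by passing to the limit from generic $p$. So the
union of these spaces is a connected subset of $A_S$. Hence a single linear condition on $\xi$, a
parity condition, makes $c_S$ a boundary in $A_S$.

For (a), let $I$ be the set of all indices. For the sets $S$ meeting $I$, in order of decreasing size,
we construct chains $y_S$ in $A_S$, linear in $\xi$, with $y_S=0$ for $|S|>k$ and
\[
  \partial y_S=c_S+\sum_{i\notin S}y_{S\cup\{i\}} .
\]
For $|S|=k$ this costs one linear condition on $\xi$ per active set. For $|S|<k$ the right side is a
cycle in $A_S$, since each term of its boundary occurs twice. So $O(1)$ linear conditions make it a
boundary. The total number of conditions is within the stated bounds, and it remains to show that they
force $\xi=0$.

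The chain $z=c_\emptyset+\sum_{j\in I}y_{\{j\}}$ has boundary
$\sum_{i\notin I}\bigl(c_{\{i\}}+\sum_{j\in I}y_{\{i,j\}}\bigr)$, which lies in
$\bigcup_{i\notin I}A_i$. At a flat $F$ outside this union and near which $T$ is a $k$-manifold, $z$
has a local degree in $H_k(T,T\setminus\{F\};\mathbb F_2)=\mathbb F_2$. This degree is locally
constant.

Suppose that $\xi$ contains a component $C$, and take a vertex $F(e)$ of $C$. By Lemma~\ref{L:unique}
and genericity, it contains no supporting line, $p\mapsto F(p)$ parameterizes a neighbourhood of it in
$T$, and $f$ is a homeomorphism over that neighbourhood. The neighbourhood contains a flat $F\in C$
lying in no $A_i$, and there $z$ has local degree $1$. In case (b), the isotopy moves $F$ through
manifold points to a flat outside the support of $z$, a contradiction. In case (a), $z$ is a cycle.
With $O(1)$ further conditions it is a boundary in $T$, so all its local degrees vanish, again a
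contradiction.
\end{proof}

Lemmas~\ref{L:endpoints}, \ref{L:corner} and~\ref{L:chain} give
\begin{equation}\label{E:count}
  \#\{\text{components}\}\leq\#\{\text{active sets}\}+O(n^{k-1}).
\end{equation}

\subsection{The supporting lines lie on a scroll}

Call the family of lines \emph{linear} if it has a linear system $\Lambda$ of dimension $r$ such that
\begin{enumerate}
\item[(L1)] every tuple $p\in\prod\ell_i$ spanning at most $r$ dimensions is cut by some $u\in\Lambda$;
\item[(L2)] for every nonzero $u\in\Lambda$, the kernels of the $u_i$ span at most $r$ dimensions.
\end{enumerate}
Then $X$ is the union of the $X_\sigma$, so it has at most $\Phi_k(n-1)$ components. The proof of the
next lemma follows the pattern of Castelnuovo's lemma and its use in web geometry~\cite{CG}.

\begin{lem}\label{L:scroll}
Either the family is linear, or the lines that belong to good sets are covered by $O(1)$ subspaces of
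dimension at most $r+1$.
\end{lem}

\begin{proof}
Assume that there is no such cover. Fix a good set and vary $F=F(p)$ near a generic base value. For
every $i$ write $F\cap\ell_i=p_i=p_i^0+t_iv_i$, where $v_i\notin F$ and $t_i$ is a function of the $k$
parameters that vanishes at the base value. For a derivative $\partial$ in the parameters put
$\tau_i=\partial t_i$. The $p_i$ span $F$, since $G(p)$ misses some line.

\emph{Step 1: no $t_i$ is constant.} Otherwise $F=G(p)+o$ for a fixed point $o$. By
Lemma~\ref{L:free}(b) in $V/o$, the lines not through $o$ are covered by at most $k$ subspaces of
dimension at most $r+1$. If some good set contains a line through $o$, its generic flat $F'$ misses
$o$, and then $F'+o$ contains all lines through $o$. In either case we have a cover.

\emph{Step 2: $\dim V=r+2$.} Take a smallest set $D$ of indices such that the $p_j$, $j\in D$, are
independent but the $dt_j$ are dependent. It exists because $r>k$. The relation
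$\sum_{j\in D}\alpha_j\tau_j=0$ has all $\alpha_j\neq0$. Extend $D$ to a set $B$ indexing a basis of
$F$. Since these points determine $F$, the vector $(\tau_j)_{j\in B}$ is subject to no other relation.
Differentiating $p_i=\sum_{j\in B}c_{ij}p_j$ gives
\begin{equation}\label{E:tangent}
  \tau_iv_i-\sum_{j\in B}c_{ij}\tau_jv_j\in\operatorname{span}\{p_j:c_{ij}\neq0\}.
\end{equation}
Call $i$ ordinary if $\ell_i$ lies in none of the subspaces $F+\ell_j$, $j\in B$. There are ordinary
indices, as these subspaces have dimension $r+1$.

Let $i$ be ordinary and let $F_D$ be the span of the $p_j$, $j\in D$. Taking unit vectors for $\tau$
in~\eqref{E:tangent} shows that $c_{ij}=0$ for $j\notin D$. Since $dt_i\neq0$, it follows that $\ell_i$
lies in the span of the lines of $D$. Moreover, \eqref{E:tangent} shows that the vectors
$(c_{ij}/\alpha_j)v_j$, $j\in D$, are congruent modulo $F_D+\ell_i$. One of them is nonzero modulo this
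subspace, so all are. Hence the lines of $D$ span at most $|D|+2$ dimensions. As there is no cover,
$D=B$ and $\dim V=r+2$.

\emph{Step 3: the $p_i$ lie on a rational curve.} Write $F=\ker u\cap\ker w$, with $u,w\in V^*$
depending smoothly on the parameters, so that $u$ vanishes on no $\ell_i$. Then $w=x_iu$ on $\ell_i$
for a function $x_i$. Scale $v_i$ so that $u(v_i)=1$ at the base value. Lines with the same $x_i$ lie
in a subspace of dimension $r+1$, so we may assume that the $x_i$ take more than $4r$ values. We choose
$(u,w)$ so that three distinct $x_i$ are constant.

Applying $u$ and $w-x_iu$ to~\eqref{E:tangent} gives, at the base value and for some scalars
$\lambda_i$,
\[
  \tau_i=\sum_{j\in B}c_{ij}\tau_j,\qquad c_{ij}(x_i-x_j)=\lambda_i\alpha_j .
\]
Suppose that the $x_j$, $j\in B$, take only $h<r$ values, and pick $h$ ordinary indices with distinct
$x_i$. Their points $p_i$ are independent, because a Cauchy matrix is invertible. Their $\tau_i$ depend
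only on the $h$ sums of the $\alpha_j\tau_j$ over classes of equal $x_j$, and these sums add up to
zero. This contradicts the minimality of $D$. So the $x_j$, $j\in B$, are distinct.

Put $\Pi_j(x)=\alpha_j\prod_{l\in B\setminus\{j\}}(x-x_l)$. For every $i$, the vector $(c_{ij})_j$ is
proportional to $(\Pi_j(x_i))_j$. Define
\[
  \gamma(x)=\sum_{j\in B}\Pi_j(x)p_j,\qquad \tau(x)=\sum_{j\in B}\Pi_j(x)\tau_j
\]
at the base value. Then $\gamma$ has degree at most $k$ and $\gamma(x_i)$ spans $F\cap\ell_i$. The map
$\partial\mapsto\tau(x)$ is an isomorphism onto the polynomials of degree at most $k-1$.
Differentiating $u(p_i)=w(p_i)=0$ gives, at all $x_i$ and hence identically,
\begin{equation}\label{E:first}
  (\partial u)(\gamma(x))=-\tau(x),\qquad(\partial w)(\gamma(x))=-x\tau(x).
\end{equation}

\emph{Step 4: the $x_i$ are constant.} Evaluate the identity $w=x_iu$ on the fixed vector
$\gamma(x_i)\in\ell_i$, and apply two derivatives $\partial,\partial'$. At the base value,
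\[
  \tau'(x_i)\,\partial x_i+\tau(x_i)\,\partial'x_i
  =(x_i\,\partial\partial'u-\partial\partial'w)(\gamma(x_i)),
\]
where $\tau'$ is the polynomial attached to $\partial'$. The right side is a polynomial of degree at
most $k+1$ in $x_i$, the same for all $i$. Take $\tau'=1$ and $\deg\tau=k-1$. The pairs
$(\partial',\partial')$, $(\partial,\partial')$ and $(\partial,\partial)$ give polynomials
$R_1,R_2,R_3$ of degree at most $k+1$ with
\[
  \partial'x_i=R_1(x_i),\qquad\partial x_i=(R_2-\tau R_1)(x_i),\qquad
  \tau(x_i)\,\partial x_i=R_3(x_i).
\]
There are more than $4r$ values $x_i$, so $\tau(R_2-\tau R_1)=R_3$ identically. Thus $R_2-\tau R_1$ has
degree at most $2$. It vanishes at the three constant $x_i$, so $\partial x_i=0$ for all $i$. Such
$\partial$ span all derivatives, and the base value was any generic one. So the $x_i$ are constant.

\emph{Step 5: the scroll.} Let $\Lambda\subset V^*\times V^*$ be spanned by $(u,w)$ and its first
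derivatives at the base value. Every $(\bar u,\bar w)\in\Lambda$ satisfies $\bar w=x_i\bar u$ on
$\ell_i$. By~\eqref{E:first}, $\dim\Lambda=r$, and the two entries of a nonzero element are
independent, even after complexification. So every nonzero complex combination of the two projections
$\Lambda\to V^*$ is injective. The Kronecker normal form of such an $(r+2)\times r$
pencil~\cite[Ch.~XII]{Gantmacher} consists of two singular blocks. That is, there are $a,b\geq0$ with
$a+b=r$ and identifications
\[
  V^*=\R[x]_{\leq a}\oplus\R[x]_{\leq b},\qquad
  \Lambda=\{(\lambda,x\lambda):\lambda\in\R[x]_{<a}\oplus\R[x]_{<b}\}.
\]
The multiples of $x-x_i$ annihilate $\ell_i$, so restriction to $\ell_i$ is evaluation at $x_i$. The
maps $\lambda\mapsto\lambda(x_i)$ make $\Lambda$ a linear system. It satisfies (L2), since the
independent forms $\lambda$ and $x\lambda$ vanish on all the kernels.

For (L1), take two independent elements of $V^*$ that vanish on $p$. Their $2\times2$ determinant has
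degree at most $r$ and vanishes at every $x_i$, so it is zero. They are therefore $g\nu$ and $g'\nu$,
for a pair of polynomials $\nu$ and non-proportional polynomials $g,g'$. Then $\lambda=\gcd(g,g')\nu$
lies in $\R[x]_{<a}\oplus\R[x]_{<b}$. It is a polynomial combination of $g\nu$ and $g'\nu$, so it
cuts $p$.
\end{proof}

\subsection{Many supporting lines lie in one subspace}\label{S:types}

Suppose that the upper bound fails for some $k\geq2$, and take a sequence of counterexamples with
$n\to\infty$. Replace intersecting collinear segments by their intersection before making the
enlargements above. We still have counterexamples, and still $n\to\infty$, since
Lemma~\ref{L:endpoints} bounds the number of components in terms of $n$ and $k$. By
Section~\ref{S:hyper} and Lemma~\ref{L:light}, the lines have weight greater than $r$. They are not
linear.

Since $\Phi_k(n-1)\geq\binom nk$, inequality~\eqref{E:count} shows that all but $O(n^{k-1})$ of the
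$k$-sets are active. A vertex contains no supporting line, so it cannot meet two disjoint collinear
segments. Hence the lines are distinct.

Passing to subsequences, we may assume that each set of lines under discussion is either \emph{large},
of size $\Omega(n)$, or \emph{small}, of size $o(n)$. A subspace is large or small according to the
lines that it contains. Given any $k$ large sets, not necessarily distinct, some active set consists of
one line from each. In particular, subspaces of dimension at most $k$ are small. By
Lemma~\ref{L:scroll}, some subspace of dimension $r$ or $r+1$ is large. We claim that one of the
following holds.
\begin{enumerate}
\item[(P)] The flats $F(p)$ of some active set lie in a fixed subspace $H$ of dimension $r+1$.
\item[(R)] $V=E\oplus\ell$ for a large subspace $E$ of dimension $r$ and a line $\ell$. There are an
injective linear map $A\colon\ell\to E$ and distinct reals $x_j$ such that the lines outside $E$, at
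least two in number, are $\ell_j=\{z+x_jAz:z\in\ell\}$.
\end{enumerate}
In case (P), each line outside $H$ meets $H$ in a point common to all $F(p)$. By Lemma~\ref{L:unique},
this is the same point $o$ for all these lines. The vertex $F(e)$ meets them only at $o$, so their
segments contain $o$. By genericity, $o$ is not an endpoint.

To prove the claim, suppose first that $E$ is large of dimension $r$, and take an active set in $E$.
Then $F(p)\cap E=G(p)$, and these hyperplanes of $E$ fill an open set, because $G(p)$ determines $p$.
The image of $F(p)$ in $V/E$ is a point $z(p)$. By Lemma~\ref{L:free}(a), a line outside $E$ meets
$F(p)$ outside $E$, so its image contains $z(p)$. If $z(p)$ is constant, then (P) holds with
$H\supset E$ and $o\notin E$.

Otherwise all outside lines have the same image, a line. If $\ell$ is one of them, then
$V=E\oplus\ell$ and each is the graph of a linear map $A_j\colon\ell\to E$. The $A_j$ are not all zero,
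as the weight exceeds $r$. If $u\in E^*$ is an equation of $G(p)$, then $u(A_jz(p))=0$ for all $j$. A
map $A_j$ of rank one would force $z(p)=\ker A_j$, so the nonzero $A_j$ are injective. Also
$uA_i\wedge uA_j=0$ for an open set of $u$, hence for all $u$. If $A_i$ is injective, the two
coordinates of $uA_i$ are independent linear forms in $u$, and this identity makes $A_j$ a multiple of
$A_i$. So (R) holds.

Suppose now that no subspace of dimension $r$ is large. Take a large $H$ of dimension $r+1$ and an
active set in $H$. If $F(p)\not\subset H$, then $G(p)=F(p)\cap H$ meets all lines in $H$. By
Lemma~\ref{L:free}(b), some subspace of dimension at most $r$ would be large. So (P) holds.

\subsection{The remaining lines lie in one ruling of a quadric}\label{S:R}

We rule out (R). Let there be $n_1$ inside lines, those in $E$, and $m=n-n_1$ outside lines. Put
$\ell_0=A\ell$ and $W=\ell_0\oplus\ell$. For $p\in\prod s_i$, let $G$ and $R$ be the spans of the
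inside and of the outside points, and write the latter as $z_j+x_jAz_j$. Let $X_0$ be the part of $X$
where all the points $z_j$ are equal. It contains a vertex of an active set in $E$. So the intersection
of the $m$ arcs traced on $\ell$ by the $z_j$ consists of $c$ arcs, with $1\leq c\leq m$.

A tuple with common value $z$ lies in $X$ if and only if some nonzero $u\in E^*$ vanishes on $G+Az$.
Use Lemma~\ref{L:cones} in $E^*$, with one point $q_i$ on each inside line and $c$ points on $\ell_0$
separating the images of the $c$ arcs. Assign to $(u,z)$ the chamber of a nearby form whose zero on
$\ell_0$ is close to $Az$. This chamber determines the arc containing $z$, and the tuples assigned to
it lie in a connected subset of $X_0$. The first $n_1+1$ hyperplanes have at most $\Phi_k(n_1)$
chambers. The $c$ hyperplanes from $\ell_0$ lie in a pencil, so each further one adds at most
$\Phi_{k-1}(n_1)$. Thus $X_0$ has at most $\Phi_k(n_1)+(c-1)\Phi_{k-1}(n_1)$ components.

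Call a component of $X$ \emph{extra} if it misses $X_0$. Pascal's rule gives
\begin{gather*}
  \Phi_k(n-1)=\Phi_k(n_1)+(m-1)\Phi_{k-1}(n_1)+\Delta,\\
  \Delta=\sum_{1\leq i<j\leq m-1}\Phi_{k-2}(n_1+i-1).
\end{gather*}
So it suffices to show that there are at most $\Delta+(m-c)\Phi_{k-1}(n_1)$ extra components.

Outside $X_0$ we have $\dim(G+R)=\dim(G+(R\cap\ell_0))+2$. If $m=2$ or $R=W$, the outside points can
be moved freely within $X$, and we reach $X_0$. If $m\geq3$, collinear outside points lie on a line of
the opposite ruling and have equal $z_j$. So we may assume that $m\geq3$ and that there is an extra
component. Throughout such a component, $R$ is a plane meeting $\ell_0$ in a single point $y$, and
$\dim(G+y)\leq r-2$.

Consider the \emph{derived family}, formed by the inside lines and $\ell_0$, with $r-2$ in place of $r$
and $k-2$ in place of $k$. If $k=2$, these lines all pass through $y$, and forms vanishing at $y$ show
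that the family is linear. If $k\geq3$, it has weight greater than $r-2$, since subspaces of dimension
at most $k$ are small.

\emph{Suppose that the derived family is linear}, with system $\Lambda'$ of dimension $k-1$. Let
\[
  \Lambda=\{(u,\pi)\in\Lambda'\times W^*:\ \pi|_{\ell_0}=u_0\}.
\]
This is a linear system of dimension $k+1$, in which $u$ acts on the inside lines and $\pi$ on the
outside lines. Its subspace $U=\{u=0\}$ has dimension $2$. By (L1), each tuple of an extra component is
cut by some $(u,\pi)\notin U$, where $\pi$ is a multiple, possibly zero, of the equation of $R$. By
(L2), each tuple in $\prod s_i$ cut by an element outside $U$ lies in $X$, because $\ker\pi$ adds at
most two dimensions to $\ker u_0$.

So $X_\sigma$ is a connected subset of $X$ whenever $K_\sigma\cap U=0$. If instead $K_\sigma$ contains
$(0,\pi')\neq0$, then moving $\pi$ towards $\pi'$, with the inside points fixed, joins to $X_0$ every
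tuple cut by an element of $K_\sigma\setminus U$. Hence the number of extra components is at most the
number of chambers with $K_\sigma\cap U=0$.

Choose the outside points $q_j$ with distinct images in $V/E$. The intersection of any two outside
hyperplanes then maps isomorphically onto $\Lambda'$. Let $c_0\leq\Phi_{k-2}(n_1-1)$ be the number of
chambers of the inside hyperplanes. Insert the outside hyperplanes one by one, and count the chambers
induced on each by the same procedure. The total number of chambers is at most
\[
  c_0+mc_0+(m-1)c_0+\Delta=2mc_0+\Delta .
\]
Up to sign, $U$ realizes $m$ sign vectors on the outside hyperplanes. Each occurs in exactly $2c_0$
chambers, as one sees by adding a large element of $U$. For the $c$ sign vectors that come from the $c$
arcs, $K_\sigma\cap U\neq0$. This leaves at most $\Delta+2(m-c)c_0$ chambers, which suffices since
$2c_0\leq\Phi_{k-1}(n_1)$.

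\emph{Suppose that the derived family is not linear}, so $k\geq3$. By Lemma~\ref{L:scroll}, only $o(n)$
inside lines belong to its good sets. We have $m=o(n)$ as well. Otherwise some active set consists of
two outside lines and $k-2$ inside lines belonging to no such good set. Then $F(p)\cap E$ has dimension
$r-2$, meets $\ell_0$ and all inside lines, and contains none of them. So these $k-2$ lines form a good
set of the derived family, a contradiction.

Take a tuple in an extra component, and let $\pi\in W^*$ be an equation of $R$. We may replace $R$ by
any plane through $y$ that meets the outside segments. Let $K$ be a cone of Lemma~\ref{L:cones} for the
outside segments and the system $W^*$, with $\pi\in K$. No nonzero element of $K$ vanishes on $\ell_0$,
as the component is extra. So the forms in $K$ that agree with $\pi$ on $\ell_0$ make up a compact
convex polygon. An extreme point of it vanishes at two outside endpoints that are independent modulo
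$\ell_0$. Thus the component has a flat containing a line $L$ with $V=E\oplus L$, and there are $O(m^2)$
choices for $L$. Some outside segment misses $L$, since the component is extra.

Project along $L$ onto $E$. The transversals containing $L$ correspond to the subspaces of dimension
$r-2$ that meet the inside segments and between $1$ and $m$ arcs or points on $\ell_0$. Enlarge all of
these slightly to generic arcs. This family has $o(n^{k-2})$ good sets, so by~\eqref{E:count} it has
$o(n^{k-2})$ components. Hence there are $o(m^2n^{k-2})$ extra components. For large $n$ this is less
than $\binom{m-1}2\Phi_{k-2}(n_1)\leq\Delta$. So (R) does not occur.

\subsection{The remaining lines are concurrent}

Finally assume (P). Let $Q$ be the set of the $m\geq1$ lines outside $H$, and put $n_1=n-m$. If
$F\in Z$ contains $o$, then $F\cap H$ meets all segments, so $F$ is connected in $Z$ to a hyperplane of
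$H$ through $o$. By Lemma~\ref{L:cones} in $(H/o)^*$, at most $\Phi_k(n_1-1)$ components have such a
flat. We now call the other components extra.

\emph{Suppose that $Q$ is small.} Choose $\psi\in V^*$ vanishing on $H$ but on no line of $Q$. The maps
$g_\lambda(v)=v+\lambda\psi(v)o$ preserve every supporting line and fix $H$ pointwise. If $F\in T$
misses $o$, then as $\lambda$ runs through $\R$, the point where $g_\lambda F$ meets a line of $Q$ runs
monotonically through all points of that line except $o$.

In particular, each extra component has a flat through an endpoint outside $H$. Also, the set $S$ of
any corner in an extra component meets $Q$. Otherwise $g_\lambda$ fixes $G(e)$, so it fixes $F$ by
Lemma~\ref{L:unique}, and then $o\in F$. No flat of an extra component contains a line of $Q$.
Therefore the sets of at most $k-1$ indices that Lemmas~\ref{L:endpoints} and~\ref{L:corner} assign to
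extra components can be taken to meet $Q$. So only $O(mn^{k-2})$ extra components have no vertex.

For those with a vertex, fix $j\in Q$ and apply Lemma~\ref{L:chain}(b) with $I=Q\setminus\{j\}$. Let
$F$ lie in an extra component and in no $A_i$. As $\lambda$ goes from $0$ to one of $\pm\infty$, the
point $g_\lambda F\cap\ell_j$ moves to $o$ in the interior of $s_j$, and the inside points stay fixed.
Eventually $g_\lambda F$ lies in $Z$ and in no $A_i$. Its limit flats contain $o$, so its component is
then not extra. The hypothesis of the lemma holds, and the total number of components is at most
\[
  \Phi_k(n_1-1)+\binom nk-\binom{n_1+1}k+O(mn^{k-2})
  =\binom nk-\binom{n_1}{k-1}+o(n^{k-1}).
\]
This is less than $\Phi_k(n-1)$ for large $n$.

\emph{Suppose that $Q$ is large}, and let $N$ be the span of its lines. Every flat $F\in T$ that misses
$o$ satisfies $N\subset F+o$. This applies to the flats $F(p)$ of an active set in $Q$, so $\dim N$ is
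$r$ or $r+1$. If $\dim N=r+1$, these flats lie in $N$. If $\dim N=r$, we apply Section~\ref{S:types}
with $E=N$. In both cases (P) holds a second time, with data $H'\supset N$, $o'$, $Q'$, $N'$, and
$o'\notin N$ if $\dim N=r$. By the previous case, $Q'$ is large too. It is disjoint from $Q$, so
$N'\subset H$.

Let $F$ be the generic flat of an active set meeting both $Q$ and $Q'$. It misses $o$ and $o'$ and lies
in neither $H$ nor $H'$. So $F\cap H$ has dimension at most $k$ and contains $F\cap N'$, which has
dimension $\dim N'-1\geq k$. By this and the symmetric argument,
\[
  \dim N=\dim N'=r,\qquad F\cap H=F\cap N',\qquad F\cap H'=F\cap N .
\]
The proper subspace $H'\cap N'$ of $N'$ contains $N\cap N'$ and also $o'\notin N$. Hence
$\dim(N\cap N')\leq k-1$. But the hyperplanes $F\cap N$ and $F\cap N'$ of $F$ share at least $k-1$
dimensions. So $F$ contains the fixed subspace $N\cap N'$, of dimension $k-1$. By
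Lemma~\ref{L:unique}, $k=2$, and the planes $N,N'$ meet in a point $o''$.

Put $m'=|Q'|$. The other $m''=n-m-m'$ lines lie in the plane $H\cap H'$, which is spanned by
$o,o',o''$. They meet $F$ at $o''$. Since the set is active, their segments contain $o''$.

We count again the components with a flat through $o$. In the projective plane of $(H/o)^*$ we have
$m'$ lines together with $m''$ concurrent lines, the latter passing through the point that represents
$H\cap H'$. They have at most $1+m''+m'm''+\binom{m'}2$ chambers. The symmetric bound holds for $o'$.

A transversal missing $o$ and $o'$ meets $N$ and $N'$ in two lines. These intersect, so both pass
through $o''$. Conversely, two lines through $o''$, one in $N$ meeting the segments of $Q$ and one in
$N'$ meeting those of $Q'$, span a transversal. Such lines in $N$ form at most $m$ components, one of
which contains the line $oo''$, and similarly in $N'$. So there are at most $(m-1)(m'-1)$ further
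components. The three bounds add up to
\[
  \binom n2+3+2m''-\binom{m''}2-m-m'\leq\binom n2+6-m-m' ,
\]
which is less than $\Phi_2(n-1)$ for large $n$. This last contradiction proves
Theorem~\ref{T:main}.\qed

\section{Proof of Theorem~\ref{T:small}}

Let $a,b\geq2$, $n=ab$ and $r=a(b-1)$. For $r$-dimensional subspaces of $\R^{r+b}$, meeting a given
$2$-dimensional subspace is a special Schubert condition of codimension $b-1$, and $n(b-1)=rb$ is the
dimension of the Grassmannian. Sottile~\cite[Theorem~1]{Sottile} proved that special Schubert
conditions whose codimensions add up to this dimension can be imposed by real subspaces so that the
intersection is transverse and all its points are real.

By Pieri's rule, the number of points is the number of semistandard tableaux with $r$ rows and $b$
columns in which each of $1,\dots,n$ occurs $b-1$ times. Replace each column by its complement in
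$\{1,\dots,n\}$ and reverse the order of the columns. This is a bijection with the standard tableaux of
the $a\times b$ rectangle; let $f(a,b)$ be their number.

For each solution and each of the $n$ lines, choose a point in their intersection. Send to infinity a
hyperplane that avoids these points, and take segments containing them. We obtain $n$ segments in
$\R^{r+b-1}$ with exactly $f(a,b)$ transversals of affine dimension $r-1$. The hook length formula
gives $f(5,4)=1\,662\,804$, which proves the first assertion.

For large $k$, let $a=b$ be the largest integer with $b(b-1)\leq k+1$. Adding a point outside the span
of the configuration, as a new segment, raises the dimension of the transversals by one and preserves
their number. So $k+b+1$ segments can have $f(b,b)$ transversals of dimension $k$. Repeating segments
gives the same for every larger $n$. The hook lengths of the square have mean $b$, and
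$b=\sqrt k+O(1)$, so
\[
  f(b,b)\geq\frac{(b^2)!}{b^{b^2}}\geq(b/e)^{b^2}\geq(\kappa\sqrt k)^k
\]
for an absolute constant $\kappa>0$. On the other hand, $\Phi_k(n-1)\leq(en/k)^k$. The bound of
Theorem~\ref{T:main} therefore fails whenever $k+b+1\leq n<\kappa k^{3/2}/e$.\qed

\section{Conclusion}

For every $k$ and all sufficiently large $n$, the largest number of components of $k$-transversals to
$n$ segments is $\Phi_k(n-1)$, and it is already reached in $\R^{k+1}$. In particular, if the
transversals are finite in number, there are at most $\Phi_k(n-1)$ of them. The reduction to compact
segments shows that the same bounds hold when rays and full lines are allowed.

Two questions remain open. Our proof gives no explicit value of $n_0(k)$ for $k\geq2$, and we do not
know whether $k^{3/2}$ is its true order. We also do not know the maximum for $n$ below the threshold,
where Theorem~\ref{T:small} shows that it can depend on $d$.

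\end{document}
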